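\documentclass[aps,prd,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Theorem 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\clip}{\mathrm{clip}}

\begin{document}

\title{Volume-law tunneling in gapless quantum magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that tunneling between the ordered sectors of a weakly perturbed random-bond Ising magnet is exponentially small in the volume, in every dimension $d\ge2$ and without a spectral gap. The previous bound for gapless magnets, due to Yin and Lucas, is exponential in the linear size and holds in $d=2$ for couplings that are strongly ferromagnetic with probability close to one. Our result holds down to the percolation threshold and tolerates a small density of frustrating bonds. For any locally symmetric $q$-body perturbation of small strength $\epsilon$ on $N=L^d$ spins, all levels within $cL^{d-1}$ of the ground energy form parity doublets split by at most $\epsilon^{(\theta-\eta)N/q}$. Here $\theta$ is the density of the infinite cluster, and $\eta$ can be made arbitrarily small. For unfrustrated couplings, the coefficient $\theta/q$ and the threshold are optimal. The proof combines an operator form of the Peierls argument with a hierarchical order parameter.
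\end{abstract}

\maketitle

\emph{Introduction.}---
A finite quantum magnet breaks a discrete symmetry only approximately. Consider $N=L^d$ qubits on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with
\begin{equation}\label{eq:H}
H=H_0+V,\qquad H_0=-\sum_{e=\langle xy\rangle}J_eZ_xZ_y,\qquad |J_e|\le1,
\end{equation}
where $V$ is a weak perturbation that commutes with the spin flip $X_{\rm tot}=\prod_xX_x$. In an ordered phase the even and odd eigenstates come in pairs, each made of two oppositely magnetized states. The splitting of a pair is the rate of tunneling between those states. Since tunneling must reverse a macroscopic number of spins, one expects a \emph{volume law}: a splitting of order $e^{-cN}$.

For gapped magnets there is a developed theory, including low-temperature expansions \cite{BKU,DFF} and several approaches to exponential splitting bounds \cite{LapaLevin,McDonough,Grover}. Recent stability theorems at positive temperature \cite{YLKR,LMF} also start from a frustration-free Hamiltonian whose excitations cost a fixed energy. Disorder removes these assumptions, because rare weakly coupled regions carry excitations of arbitrarily low energy. Path-integral methods can treat disordered ferromagnets in a transverse field \cite{CKP}, but they use a positivity that a general $V$ lacks.

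The closest earlier work is that of Yin and Lucas \cite{YL}, who introduced a quantum Peierls condition that needs neither a gap nor positivity. They proved symmetry breaking in the low-energy eigenstates of the $d=2$ random-bond model, when the couplings are strongly ferromagnetic with probability close to one (Theorems B.6 and C.11 and Corollary C.9 of \cite{YL}). Their bounds on the weight between the sectors and on the tunneling rate are $e^{-cL}$. They note that this falls short of the $e^{-cL^2}$ splitting of the clean model. The loss comes from following a single domain wall, whose size is a surface rather than a volume.

In this letter we prove the volume law without a gap. We obtain it in all dimensions $d\ge2$, down to the percolation threshold, and with the optimal coefficient in the exponent as $\epsilon\to0$.

\emph{Formalism.}---
We use the perturbations of \cite{YL}. An operator $V=\sum_FV_F$ is \emph{$q$-local of strength at most $\epsilon$} if each Hermitian term $V_F$ acts on a set $F$ of at most $q$ sites, and $\sum_{F\ni x}\|V_F\|\le\epsilon$ for every $x$. The sets $F$ need not be connected. We call $V$ \emph{locally symmetric} if each $V_F$ commutes with $X_{F'}=\prod_{x\in F'}X_x$ for every connected component $F'$ of $F$. Let $p_c$ be the bond percolation threshold of $\mathbb Z^d$, and let $\theta(p)$ be the density of the infinite cluster.

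\begin{main}
Fix $d\ge2$, $q\ge1$, $p\in(p_c,1]$ and $0<\eta<\theta:=\theta(p)$. There is $a>0$, and for every $\Delta\in(0,1]$ there are $b,c,\epsilon_0,L_0>0$, with the following property. Let $L\ge L_0$, and let the couplings $J_e\in[-1,1]$ be independent with
\begin{equation}\label{eq:law}
\PP(J_e\ge\Delta)\ge p-a,\qquad \PP(J_e=0)\ge1-p-a,\qquad \PP(J_e<0)\le b.
\end{equation}
With probability at least $1-e^{-cL^{d-1}}$, there is a set $\cC\subset\Lambda$ such that (a)--(c) hold simultaneously for all $0<\epsilon\le\epsilon_0$ and all $q$-local $V,W$ of strength at most $\epsilon$, where $V$ is locally symmetric and $\|W\|\le cL^{d-1}/40$.

Let $E_0$ be the ground energy of $H=H_0+V$, and let $\Pi$ project onto the eigenstates of $H+W$ with energy at most $E_0+cL^{d-1}$. Put $M=\sum_{x\in\cC}Z_x$ and $\Omega=\mathrm{sgn}\,M$, with $\Omega=Z_0$ when $M=0$.
\begin{enumerate}
\item[(a)] \emph{Symmetry breaking.} For $0\le\mu\le\theta-\eta$,
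\begin{equation}
\big\|\one(|M|\le\mu N)\,\Pi\big\|^2\le\epsilon^{(\theta-\mu-\eta)N/q}.
\end{equation}
\item[(b)] \emph{Parity doubling.} Let $E_1^\pm\le E_2^\pm\le\cdots$ be the eigenvalues of $H$ in the sectors $X_{\rm tot}=\pm1$. Whenever $\min(E_k^+,E_k^-)\le E_0+cL^{d-1}$,
\begin{equation}
|E_k^+-E_k^-|\le\epsilon^{(\theta-\eta)N/q}.
\end{equation}
\item[(c)] \emph{Lifetime.} For every unit vector $\psi=\Pi\psi$, evolved by $H+W$,
\begin{equation}
|\langle\Omega\rangle_t-\langle\Omega\rangle_0|\le|t|\,\epsilon^{(\theta-\eta)N/q}.
\end{equation}
There are such vectors with $\langle\Omega\rangle_0\ge4/5$, and others with $\langle\Omega\rangle_0\le-4/5$.
\end{enumerate}
\end{main}

The set $\cC$ is essentially the giant cluster of ferromagnetic bonds. The term $W$ is an optional symmetry-breaking perturbation, and may be taken to vanish.

We now describe the argument; complete proofs are in the appendices. Following Agmon \cite{Agmon}, we multiply an eigenstate by an exponential weight $e^{\lambda f}$, where $f$ measures the distance from the two ordered sectors. Related localization arguments for spin systems appear in \cite{FL,YNL,YL}. The weight has an energy cost of order $\epsilon$ for every spin whose reversal changes $f$. If $f$ is built from the bare magnetization, that cost is of order $\epsilon N$, while a flat domain wall supplies only an energy $L^{d-1}$. Two ingredients overcome this mismatch.

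The first is an operator inequality. Reversing the spins in a region $A$ changes $V$ only along $\partial A$. As in \cite{YL}, this bounds $H-E_0$ from below by the energy of one prescribed wall. We show that the wall may instead be chosen separately in each spin configuration:
\begin{equation}\label{eq:sketch}
H-E_0\ \ge\ \alpha S-1,
\end{equation}
where $\alpha>0$ is a constant and $S$ is the size of the largest energetically costly wall in the configuration. The walls are drawn from any family with at most exponentially many members of each size. To prove \eqref{eq:sketch}, we subtract a regularized version of $\alpha S$ from $H$, and apply a Peierls argument to the ground state of the resulting operator. The additive constant in \eqref{eq:sketch} does not grow with $N$.

The second ingredient is an order parameter that ignores typical fluctuations on every scale. We average the magnetization over nested blocks, and at each level round values close to $\pm1$ to exactly $\pm1$. The rounding errors are summable, so the result still approximates $M$. However, a spin can now influence it only if every block containing that spin is defective. The influential spins lie in a set that can be described with a bounded number of bits per site. They are therefore paid for by a wall that \eqref{eq:sketch} detects. The Agmon weight can then grow by a factor of order $\epsilon^{-1/q}$ per reversed spin, across almost the whole range of $M$.

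The block hierarchy is in the spirit of the sparse-error constructions of G\'acs \cite{Gacs}. The coarse-graining near $p_c$ is standard in percolation theory \cite{Pisztora,Grimmett}. Walls made of many contours were used in Proposition C.12 of \cite{YL}.

\emph{Applications.}---
First let the couplings be i.i.d.\ in $[0,1]$, with any law such that $p=\PP(J_e>0)>p_c$. Because $a$ does not depend on $\Delta$, condition \eqref{eq:law} holds for small enough $\Delta$. Theorem 1 and Proposition \ref{prop:lower} then give, for each $\eta>0$ and all sufficiently small $\epsilon$,
\begin{equation}\label{eq:sharp}
\epsilon^{(\theta+\eta)N/q}\ \le\ \sup_V|E_1^+-E_1^-|\ \le\ \epsilon^{(\theta-\eta)N/q}
\end{equation}
with probability tending to one as $L\to\infty$. For $q=1$, the uniform transverse field obeys both bounds. For $p<p_c$ the volume law fails. The energy window in Theorem 1(a) is also optimal, up to the value of $c$.

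Next take $p=1$. Theorem 1 applies whenever $J_e\ge\Delta$ with probability sufficiently close to one, whatever the remaining couplings are in $[-1,1]$. These are the gapless, frustrated models considered in \cite{YL}. In $d=2$ the tunneling bound improves from $e^{-cL}$ to $\epsilon^{(1-\eta)L^2/q}$. The cases $d>2$, which are anticipated but not proved there, are included.

Finally take $W=-h\sum_xZ_x$, with $|h|\le\min(\epsilon,c/40L)$. By (c), a state magnetized against the field survives for a time exponential in $L^d$. At the largest allowed size, $L\sim1/|h|$, this time is at least $\exp(c'|h|^{-d})$. This matches the scaling of the lifetime bound for a gapped false vacuum \cite{YSL}.

\emph{Outlook.}---
Several questions remain. We have treated $\mathbb Z_2$ symmetry with bounded nearest-neighbor couplings, whereas the abstract framework of \cite{YL} allows more general models. We have not computed the admissible density $b$ of negative bonds, and we do not claim that it reaches the boundary of the classical ferromagnetic phase. Our false vacuum bound requires $L\lesssim1/|h|$, so the infinite-volume question raised at the end of \cite{YL} remains open. There, rare regions may nucleate the true vacuum faster than typical ones. It would also be interesting to apply \eqref{eq:sketch} to disordered quantum codes.

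\appendix

\section{Classical domain walls and a hierarchical order parameter}

\subsection{Peierls condition}

For $\sigma\in\{\pm1\}^\Lambda$ write $\sigma_e=\sigma_x\sigma_y$ when $e=\langle xy\rangle$, and let $\Ham$ be the Hamming distance. Functions of $\sigma$ are identified with diagonal operators. For $A\subset\Lambda$, let $\partial A$ be the set of bonds with exactly one endpoint in $A$, and let $\sigma^A$ be $\sigma$ reversed on $A$. The energy released by this reversal is
\begin{equation}\label{eq:D}
D_A(\sigma):=H_0(\sigma)-H_0(\sigma^A)=-2\sum_{e\in\partial A}J_e\sigma_e .
\end{equation}

\begin{defn}\label{def:PC}
A \emph{wall family} is a finite list of pairs $(A_i,w_i)$, with $A_i\subset\Lambda$ and $w_i>0$, such that $w_i\ge|\partial A_i|$ and $\sum_ie^{-w_i}\le1$.

A set $T\subset\Lambda$ \emph{guards} a function $f$ at $\sigma$ if every $\sigma'$ with $\Ham(\sigma,\sigma')\le q$ and $f(\sigma')\ne f(\sigma)$ differs from $\sigma$ somewhere in $T$.

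Let $f\ge0$ satisfy $|f(\sigma)-f(\sigma')|\le\Ham(\sigma,\sigma')$. Call $\sigma$ \emph{deep} if $f$ vanishes on the Hamming ball of radius $q$ around $\sigma$. For $0<\delta\le1$, we say that $H_0$ obeys the \emph{$(\delta,\cE)$-Peierls condition for $f$} if there is a wall family with the following property. Every $\sigma$ that is not deep has a guarding set $T(\sigma)$ and an index $i$ such that
\begin{equation}
D_{A_i}(\sigma)\ge\delta w_i,\qquad w_i\ge\max(|T(\sigma)|,\cE).
\end{equation}
\end{defn}

The rest of this appendix constructs $f$ and the walls for an arbitrary fixed realization of the couplings. Put $\xi=\eta/12$. Throughout, $L$ is large compared with all constants, and spatial distances are in the $\ell^\infty$ metric.

\subsection{Cells and defects}

Let $K_0\ge100$ satisfy $\xi K_0^d\ge2q$; it will be fixed in Appendix \ref{app:C}. Choose $n$ so that $K=L/2^n\in[K_0,2K_0)$. Products of the intervals $[\lfloor kK\rfloor,\lfloor(k+1)K\rfloor)$ partition $\Lambda$ into \emph{cells} $Q_u$. They are indexed by $u\in\TT=(\mathbb Z/2^n\mathbb Z)^d$, and $K^d|\TT|=N$. Distances between cells are measured in $\TT$. Put
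\begin{equation}
v=d(4K_0)^d,\qquad\kappa=61^d .
\end{equation}
A union of $k$ cells contains at most $vk$ sites and at most $vk$ bonds.

Let $Q_u^*$ be the cube of radius $\lfloor10K\rfloor$ around a fixed site of $Q_u$. It is contained in the cells within distance $15$ of $u$. It contains the $\lceil K\rceil$-neighborhood of all cells within distance $3$ of $u$.

A bond is \emph{open} if $J_e>0$. An open cluster is \emph{large} if its diameter is at least $K$, and \emph{small} otherwise. A site $x$ is in a large cluster exactly when its open component inside the cube of radius $\lceil K\rceil$ around $x$ has diameter at least $K$. Let $\cC_u$ be the set of sites of $Q_u$ in large clusters.

\begin{defn}
A cell $u$ is \emph{good} if:
\begin{enumerate}
\item[(G1)] every coupling in $Q_u^*$ lies in $\{0\}\cup[\Delta,1]$;
\item[(G2)] the open subgraph of $Q_u^*$ has at most one component of diameter at least $K$;
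\item[(G3)] $\big||\cC_{u'}|-\theta K^d\big|\le\xi K^d$ for all $u'$ within distance $3$ of $u$.
\end{enumerate}
Otherwise it is \emph{bad}. A cell $u$ is \emph{calm} in $\sigma$ if it is good and $\sigma_e=1$ on every open bond of $Q_u^*$. The set of cells that are not calm is $R=R(\sigma)$. A \emph{defect} is a connected component of $R$, where cells at distance at most $30$ are linked. A defect $Y$ is \emph{short} if $|Y|\le2^n/100$, and \emph{long} otherwise.
\end{defn}

Goodness depends only on the couplings in $Q_u^*$. If $u$ is calm, then $\sigma$ takes a single value $s_u$ on all the sets $\cC_{u'}$ with $u'$ within distance $3$ of $u$. Each short defect $Y$ lies in a box of at most $30|Y|$ cells per side; we fix one such box.

\begin{lem}[Removing defects]\label{lem:wall}
Adjacent calm cells have the same sign $s_u$. Moreover, let $\Gamma$ be a union of defects that includes all long ones. Then there is $A\subset\Lambda$ such that:
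\begin{enumerate}
\item[(i)] every bond of $\partial A$ has both endpoints in cells of $\Gamma$;
\item[(ii)] a calm cell $u$ that lies outside the boxes of all defects not in $\Gamma$ is contained in $A$ if $s_u=-1$, and in $A^c$ if $s_u=1$;
\item[(iii)] $D_A(\sigma)\ge2\Delta\kappa^{-1}\,\mathrm{good}(\Gamma)-2\,\mathrm{neg}(\Gamma)$.
\end{enumerate}
Here $\mathrm{good}(\Gamma)$ counts the good cells of $\Gamma$, and $\mathrm{neg}(\Gamma)$ counts the negative bonds with both endpoints in cells of $\Gamma$.
\end{lem}

\begin{proof}
We first align the small clusters with their surroundings. Fix $y_u\in Q_u$, with $y_u\in\cC_u$ whenever $\cC_u\neq\emptyset$. For each small cluster $C$ fix $x_C\in C$, and let $u(C)$ be the cell of $x_C$. Define $\bar\sigma=\sigma$ on large clusters, and
\begin{equation}
\bar\sigma_x=\sigma_x\,\sigma_{x_C}\,\sigma_{y_{u(C)}}\qquad(x\in C,\ C\text{ small}).
\end{equation}
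Then $\bar\sigma_e=\sigma_e$ on every open bond.

If $u$ is calm, then $\bar\sigma=s_u$ on every cell within distance $1$ of $u$. This is clear for sites in large clusters. For a site $x$ in a small cluster $C$, we have $C\subset Q_u^*$, so $\sigma_x=\sigma_{x_C}$. Also $u(C)$ is within distance $3$ of $u$, so $\sigma_{y_{u(C)}}=s_u$ by (G3). This proves the first assertion. It also shows that every bond with $\bar\sigma_e=-1$ has both endpoints in cells of a single defect.

Let $\gamma_Y$ be the set of these bonds belonging to the defect $Y$. Every plaquette has an even number of bonds with $\bar\sigma_e=-1$, and they all belong to one defect. Hence each $\gamma_Y$ meets each plaquette evenly. If $Y$ is short, lift its box to $\mathbb Z^d$, where plaquettes generate all cycles. There $\gamma_Y$ is the boundary of a set of sites. Since the exterior of a box is connected for $d\ge2$, we can write $\gamma_Y=\partial A_Y$ with $A_Y$ inside the box.

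Let $A$ be the symmetric difference of $\{x:\bar\sigma_x=-1\}$ and all the sets $A_Y$ with $Y\not\subset\Gamma$. Then $\partial A=\bigcup_{Y\subset\Gamma}\gamma_Y$, and (i) and (ii) follow.

In \eqref{eq:D}, each open bond of $\partial A$ contributes $2J_e>0$, and each negative bond contributes at least $-2$. A good cell $u\in\Gamma$ is not calm, so $Q_u^*$ contains a bond with $J_e\ge\Delta$ and $\sigma_e=\bar\sigma_e=-1$. This bond lies in cells of $R$ within distance $15$ of $u$. It therefore belongs to the defect of $u$, and so to $\partial A$. Each bond lies in at most $\kappa$ cubes $Q_u^*$, which gives (iii).
\end{proof}

\subsection{The order parameter}

Fix an integer $k_0\ge2$ with $2^{-k_0}\le\xi$. Choose integers $0=n_0<\cdots<n_\ell=n$ such that
\begin{equation}
k_0+j\le n_j-n_{j-1}\le2(k_0+j).
\end{equation}
For example, use the smallest allowed increments and put the remainder into the last one. A \emph{level-$j$ block} is a dyadic cube of $\TT$ of side $2^{n_j}$. Its \emph{children} are the level-$(j-1)$ blocks inside it. Let $\xi_j=2^{-k_0-j}$, so that $\sum_{j\geq1}\xi_j\le\xi$. Write $\clip(t)=\max(-1,\min(1,t))$.

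Set $m_u=0$ for bad cells. For good cells $u$, and for level-$j$ blocks $B$ with $j\ge1$, set
\begin{equation}
m_u=\clip\Big(\frac{\sum_{x\in\cC_u}\sigma_x}{(\theta-2\xi)K^d}\Big),\qquad
m_B=\clip\Big(\frac{\text{average of }m_{B'}\text{ over the children }B'}{1-\xi_j}\Big).
\end{equation}
Let $m=m_\TT$ be the value at the top level, and let $\bar m$ be the average of $m_u$ over all cells. Define
\begin{equation}\label{eq:f}
\cC=\bigcup_{u\text{ good}}\cC_u,\qquad f=\frac N2(1-\xi)(\theta-2\xi)\,(1-3\xi-|m|)_+ ,
\end{equation}
where $t_+=\max(t,0)$.

\begin{lem}\label{lem:f}
The function $f$ is $1$-Lipschitz for the Hamming distance. If $\sigma$ is not deep, then $|\bar m(\sigma)|\le1-\xi$. If $|M(\sigma)|\le\mu N$ with $0\le\mu\le\theta-\eta$, then $f(\sigma)\ge(\theta-\mu-10\xi)N/2$.
\end{lem}

\begin{proof}
Since $\prod_j(1-\xi_j)\ge1-\xi$, one spin flip changes $m$ by at most $2/[(1-\xi)(\theta-2\xi)N]$. This gives the first claim. It also gives $|m|\le1-2\xi$ at configurations that are not deep, when $N$ is large. For $|t|\le1$ we have $|\clip(t/(1-\xi_j))-t|\le\xi_j$. Hence $|m-\bar m|\le\xi$, and the second claim follows.

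By (G3), clipping in a good cell changes $\sum_{x\in\cC_u}\sigma_x$ by at most $3\xi K^d$. Therefore $|M-(\theta-2\xi)Nm|\le4\xi N$. If $|M|\le\mu N$, then \eqref{eq:f} gives
\[
f\ge\frac N2(1-\xi)(\theta-\mu-9\xi)\ge\frac N2(\theta-\mu-10\xi).\qedhere
\]
\end{proof}

Given $\sigma$, call a cell \emph{heavy} if it is in $R$. Call a higher-level block \emph{heavy} if it has at least two heavy children. All other blocks are \emph{light}. Let $\Gamma_0\subset R$ be the set of cells $u$ such that every block containing $u$ is heavy.

For $\Gamma\subset\TT$, let $h_i(\Gamma)$ count the dyadic cubes of side $2^i$ that meet $\Gamma$, and put $h(\Gamma)=\sum_{i=0}^nh_i(\Gamma)$.

\begin{lem}[Influential spins]\label{lem:guard}
The set $T(\sigma)=\bigcup_{u\in\Gamma_0}Q_u$ guards $f$ at $\sigma$, and $h(\Gamma_0)\le(4k_0+8)|\Gamma_0|$.
\end{lem}

\begin{proof}
We prove two statements by induction on the level. First, every light block $B$ has a sign $s_B$ such that $m_B(\sigma')=s_B$ whenever $\Ham(\sigma,\sigma')\le q$. Second, light blocks of the same level that share a face have the same sign. For cells, these follow from (G3), the bound $\xi K^d\ge2q$, and Lemma \ref{lem:wall}.

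At level $j\ge1$, the children form a grid of side $r\ge2^{k_0+j}$. This grid stays connected when one child is deleted. So all light children of a light block $B$ have a common sign $s_B$. At $\sigma'$, the average over the children, multiplied by $s_B$, is at least $1-2r^{-d}\ge1-\xi_j$. Hence $m_B(\sigma')=s_B$. Across the common face of two light blocks there are $r^{d-1}>2$ disjoint pairs of adjacent children. At least one pair consists of two light children, so the two blocks have the same sign.

Now suppose that $\Ham(\sigma,\sigma')\le q$ and $m(\sigma')\ne m(\sigma)$. A block whose value changes must be heavy, and above level $0$ it must have a child whose value changes. Descending from the top, we reach a cell of $\Gamma_0$ in which $\sigma$ and $\sigma'$ differ. Thus $T(\sigma)$ guards $f$.

A block of level $j\ge1$ that meets $\Gamma_0$ has at least two children that meet $\Gamma_0$. Hence $h_i(\Gamma_0)\le2^{-j}|\Gamma_0|$ for $i\ge n_j$, and
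\[
h(\Gamma_0)\le\sum_{j\ge0}2(k_0+j+1)2^{-j}|\Gamma_0|=(4k_0+8)|\Gamma_0|.\qedhere
\]
\end{proof}

\subsection{Choosing the wall}

Fix a positive integer $k_1$ with $2\cdot60^d\,2^{-k_1}\le\xi/8$, and put
\begin{equation}
C_0=3^d(4k_0+k_1+d+292),\qquad C_1=2^dC_0,\qquad c_1=(2^{-d-2}\xi)^2/v .
\end{equation}
It will be important that $C_0$ and $C_1$ do not depend on $K_0$. Call a nonempty set $\Gamma\subset\TT$ \emph{clustered} if $h(\Gamma)\le C_0|\Gamma|$.

The dyadic cubes that meet $\Gamma$ form a rooted subtree of the $2^d$-ary tree. This subtree determines $\Gamma$. It can be encoded, in breadth-first order, with $2^d$ bits per node. Therefore
\begin{equation}\label{eq:count}
\#\{\Gamma\text{ clustered}:|\Gamma|=k\}\le e^{C_1k}.
\end{equation}

\begin{prop}\label{prop:select}
If $\sigma$ is not deep, there is a clustered union of defects $\Gamma$ that contains $\Gamma_0$ and all long defects, and has $|\Gamma|\ge c_1L^{d-1}$.
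\end{prop}

\begin{proof}
For $k\ge0$, let class $k$ consist of the short defects with $2^k\le|Y|<2^{k+1}$, and let $\nu_k$ be their number. Call the class \emph{crowded} if $\nu_k\ge|\TT|2^{-k_1-(d+1)k}$. Let $\Gamma$ be the union of the defects that meet $\Gamma_0$, are long, or belong to a crowded class.

\emph{Step 1: $h(\Gamma)\le C_0|\Gamma|$.} Form $\Xi\subset\Gamma$ by adding to $\Gamma_0$ one cell from each long defect and one from each defect in a crowded class. The cell chosen from a long defect $Y$ adds at most $n+1\le100|Y|$ to $h$. The cells chosen from a crowded class $k$ add at most
\begin{equation}
\sum_i\min(\nu_k,|\TT|2^{-id})\le\nu_k\big(\log_2(|\TT|/\nu_k)+3\big)\le(k_1+d+4)\,2^k\nu_k .
\end{equation}
Together with Lemma \ref{lem:guard}, this gives $h(\Xi)\le(4k_0+k_1+d+112)|\Gamma|$.

Next we compare $\Gamma$ with $\Xi$ at scale $2^i$. A defect $Y\subset\Gamma$ with $30|Y|\le2^i$ lies within distance $2^i$ of $\Xi$. Together, such defects meet at most $3^dh_i(\Xi)$ cubes. Any other defect $Y$ can be traversed by a walk of total length at most $60|Y|$, using a spanning tree. Cut the walk into at most $60|Y|2^{-i}+1\le90|Y|2^{-i}$ pieces, each within distance $2^i$ of its first point. Each piece meets at most $3^d$ cubes. Summing over $i$ gives
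\begin{equation}
h(\Gamma)\le3^d\big(h(\Xi)+180|\Gamma|\big)\le C_0|\Gamma|.
\end{equation}

\emph{Step 2: $|\Gamma|\ge c_1L^{d-1}$.} This is immediate if $|\Gamma|\ge\xi|\TT|/8$, so assume otherwise. The boxes of the defects outside $\Gamma$ contain at most
\begin{equation}
\sum_{k\ge0}|\TT|2^{-k_1-(d+1)k}(60\cdot2^k)^d\le\xi|\TT|/8
\end{equation}
cells. All cells outside these boxes and outside $\Gamma$ are calm, and have $m_u=s_u$.

By Lemma \ref{lem:f}, at least $\xi|\TT|/2$ cells have $m_u<1$, and at least as many have $m_u>-1$. So each sign occurs on at least $\xi|\TT|/4$ of the calm cells just described. Every cell has at least $(K/2)^d$ sites. Thus the set $A$ of Lemma \ref{lem:wall} has $|A|,|A^c|\ge2^{-d-2}\xi N$.

Join each ordered pair of sites by changing coordinates one at a time, in order and in the positive direction. Each bond is used by at most $L^{d+1}$ pairs, so $|A||A^c|\le L^{d+1}|\partial A|$. Finally, $|\partial A|\le v|\Gamma|$ by Lemma \ref{lem:wall}(i). These bounds give $|\Gamma|\ge c_1L^{d-1}$.
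\end{proof}

\section{Quantum tunneling bounds from the Peierls condition}

In this appendix the couplings $J_e\in[-1,1]$ are arbitrary. The perturbation $V$ is locally symmetric and $q$-local, of strength at most $\epsilon$.

\subsection{Exponential weights}

The following is a many-body version of Agmon's estimate \cite{Agmon}.

\begin{lem}\label{lem:agmon}
Let $G$ be the sum of a real diagonal operator and a $q$-local operator $V'$ of strength at most $\epsilon'$, and let $G\psi=E\psi$. Let $g$ be a real function with $|g(\sigma)-g(\sigma')|\le\lambda$ whenever $\Ham(\sigma,\sigma')\le q$. Suppose that $T(\sigma)$ guards $g$ at each $\sigma$. Then $\phi=e^g\psi$ obeys
\begin{equation}
\langle\phi|G-E|\phi\rangle\le2^qe^\lambda\epsilon'\sum_\sigma|T(\sigma)|\,|\phi(\sigma)|^2 .
\end{equation}
\end{lem}

\begin{proof}
The real part of $\langle\phi|e^g(G-E)e^{-g}|\phi\rangle=0$ gives
\begin{equation}
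\langle\phi|G-E|\phi\rangle=-\sum_F\sum_{\sigma,\sigma'}\big[\cosh(g(\sigma)-g(\sigma'))-1\big]\,\overline{\phi(\sigma)}\,\langle\sigma|V'_F|\sigma'\rangle\,\phi(\sigma').
\end{equation}
Use $2|\phi(\sigma)\phi(\sigma')|\le|\phi(\sigma)|^2+|\phi(\sigma')|^2$ and the symmetry between $\sigma$ and $\sigma'$. For fixed $\sigma$, only sets $F$ that meet $T(\sigma)$ contribute. Each such $F$ connects $\sigma$ to at most $2^q$ configurations, with coefficient at most $e^\lambda\|V'_F\|$. The sum of $\|V'_F\|$ over these $F$ is at most $\epsilon'|T(\sigma)|$.
\end{proof}

\subsection{An operator Peierls inequality}

Local symmetry implies that $V_F$ commutes with $X_A$, unless $F$ contains both endpoints of a bond in $\partial A$. As in Theorem C.3 of \cite{YL}, it follows that
\begin{equation}\label{eq:trunc}
\|V-X_AVX_A\|\le2\epsilon|\partial A| .
\end{equation}

\begin{thm}\label{thm:op}
Let $(A_i,w_i)$ be a wall family and let $0<\delta\le1$. Define
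\[
S(\sigma)=\max\big(\{0\}\cup\{w_i:D_{A_i}(\sigma)\ge\delta w_i\}\big).
\]
If $\epsilon\le\epsilon_1:=2^{-q-5}\delta e^{-32dq/\delta}$, then
\begin{equation}
H-E_0\ge\alpha S-1,\qquad\text{where }\alpha=\delta^2/128 .
\end{equation}
\end{thm}

\begin{proof}
Define
\begin{equation}
\tilde S=\max_i\big(D_{A_i}-\delta w_i/2\big)_+\ \ge\ \delta S/2,\qquad H'=H-\frac\delta{64}\tilde S .
\end{equation}
Let $\psi$ be a normalized ground state of $H'$, with energy $E'$. By \eqref{eq:D}, reversing a set $A$ changes every $D_{A_i}$ by at most $4|\partial A|$. The same bound therefore holds for $\tilde S$.

Fix a member $(A,w)$ of the family. Using $X_AH'X_A\ge E'$ and \eqref{eq:trunc}, we obtain
\begin{equation}\label{eq:one}
H'-E'\ge H'-X_AH'X_A\ge D_A-(2\epsilon+\delta/16)w\ge D_A-\delta w/8 .
\end{equation}
Apply Lemma \ref{lem:agmon} to $H'$, with $g=(4/\delta)(D_A-\delta w/4)_+$. Flipping $q$ spins changes $D_A$ by at most $8dq$, so we may take $\lambda=32dq/\delta$. The endpoints of $\partial A$ guard $g$, and there are at most $2w$ of them. The right side of the lemma is thus at most $(\delta w/16)\|\phi\|^2$. Combining this with \eqref{eq:one} gives
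\begin{equation}
\sum_\sigma\big(D_A(\sigma)-3\delta w/16\big)|\phi(\sigma)|^2\le0 .
\end{equation}
Where $D_A>\delta w/4$, the coefficient is at least $\delta w/16$. Elsewhere $\phi=\psi$, and the coefficient is at least $-3w$. Hence $\sum_{D_A>\delta w/4}|\phi|^2\le48/\delta$. Since $g\ge w$ where $D_A>\delta w/2$,
\begin{equation}
\sum_{\sigma:\,D_A(\sigma)>\delta w/2}|\psi(\sigma)|^2\le\frac{48}\delta e^{-2w}.
\end{equation}
Now sum over the family, using $D_{A_i}\le2w_i$, $we^{-w}\le1/e$ and $\sum_ie^{-w_i}\le1$:
\begin{equation}
\langle\psi|\tilde S|\psi\rangle\le\frac{96}\delta\sum_iw_ie^{-2w_i}\le\frac{36}\delta .
\end{equation}
The variational principle gives $E_0\le\langle\psi|H|\psi\rangle\le E'+1$. Therefore
\[
H\ge E'+\frac\delta{64}\tilde S\ge E_0-1+\alpha S.\qedhere
\]
\end{proof}

\subsection{Decay of low-energy states}

\begin{thm}\label{thm:decay}
Suppose that $H_0$ obeys the $(\delta,\cE)$-Peierls condition for $f$, with $\alpha\cE\ge8$, and that $0<\epsilon\le\epsilon_1$. Let $W$ be $q$-local of strength at most $\epsilon$, with $\|W\|\le\alpha\cE/8$. Let $\Pi$ project onto the eigenstates of $H+W$ with energy at most $E_0+\alpha\cE/8$. Then, for all $s\ge0$,
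\begin{equation}
\|\one(f\ge s)\Pi\|^2\le2^{N+1}\Big(\frac{2^{q+3}\epsilon}{\alpha}\Big)^{2s/q}.
\end{equation}
\end{thm}

\begin{proof}
Let $\psi=\Pi\psi$ be a normalized eigenvector of $H+W$, with energy $E$. Theorem \ref{thm:op} gives
\[
H+W-E\ge\alpha S-1-\alpha\cE/4 .
\]
Put $e^\lambda=\alpha/(2^{q+3}\epsilon)$, which is at least $1$ because $\epsilon\le\epsilon_1$. Apply Lemma \ref{lem:agmon} with $g=\lambda f/q$ and $\epsilon'=2\epsilon$, taking $T=\emptyset$ at deep configurations. The result is
\begin{equation}
\sum_\sigma\Big(\alpha S(\sigma)-\frac\alpha4|T(\sigma)|-1-\frac{\alpha\cE}4\Big)|\phi(\sigma)|^2\le0 .
\end{equation}
If $\sigma$ is not deep, then $S\ge\max(|T|,\cE)$, so the coefficient is at least $\alpha\cE/2-1\ge1+\alpha\cE/4$. If $\sigma$ is deep, then $\phi=\psi$, and the coefficient is at least $-(1+\alpha\cE/4)$. It follows that $\|e^{\lambda f/q}\psi\|^2\le2$.

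Summing over an orthonormal eigenbasis of the range of $\Pi$ bounds the squared Hilbert--Schmidt norm of $e^{\lambda f/q}\Pi$ by $2^{N+1}$. This implies the claim.
\end{proof}

\section{Symmetry breaking in random-bond Ising models}\label{app:C}

\subsection{The Peierls condition holds with high probability}

We use one standard result on supercritical percolation (\cite{Grimmett}, Theorem 7.61 and Lemma 7.104; it is trivial for $p=1$). For $d\ge2$ and $p>p_c$, the probability that the open subgraph of $[-r,r]^d$ has two distinct components of diameter at least $r/20$ tends to zero as $r\to\infty$.

\begin{prop}\label{prop:random}
There are $K_0$ and $a>0$, and for every $\Delta\in(0,1]$ there are $b,\delta>0$, such that the following holds under \eqref{eq:law} for large $L$. With probability at least $1-4e^{-c_1L^{d-1}}$, the Hamiltonian $H_0$ obeys the $(\delta,c_1L^{d-1})$-Peierls condition for the function $f$ in \eqref{eq:f}.
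\end{prop}

\begin{proof}
For Bernoulli percolation with parameter $p$, the probability of (G2) tends to one as $K\to\infty$, by the result just quoted. The same is true of (G3). Indeed, the density of the infinite cluster in a cell tends to $\theta$ by the ergodic theorem. The expected density of sites in finite clusters of diameter at least $K$ tends to zero.

By \eqref{eq:law}, we can couple the $J_e$ to this percolation, independently for each bond, so that with probability at least $1-2a$ the bond is either open with $J_e\ge\Delta$ or closed with $J_e=0$. The cube $Q_u^*$ has at most $d(41K_0)^d$ bonds. We may therefore choose first $K_0$ and then $a$, both independently of $\Delta$, so that each cell is bad with probability at most $\beta$, where
\begin{equation}
2\beta^{1/(2\kappa)}=e^{-C_1-1}.
\end{equation}
Given $\Delta$, choose $b$ so that $2^vb^{\Delta/(4\kappa)}\le e^{-C_1-1}$.

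Fix $\Gamma\subset\TT$ with $|\Gamma|=k$. Any set of at least $k/2$ cells contains at least $k/(2\kappa)$ cells at mutual distance greater than $30$. The cubes $Q_u^*$ of these cells are disjoint. Hence
\begin{align}
\PP\big(\mathrm{good}(\Gamma)<k/2\big)&\le2^k\beta^{k/(2\kappa)}\le e^{-(C_1+1)k},\\
\PP\big(\mathrm{neg}(\Gamma)>\Delta k/(4\kappa)\big)&\le2^{vk}b^{\Delta k/(4\kappa)}\le e^{-(C_1+1)k}.
\end{align}
By \eqref{eq:count} and a union bound, with probability at least $1-4e^{-c_1L^{d-1}}$ neither event occurs for any clustered $\Gamma$ with $|\Gamma|\ge c_1L^{d-1}$. Assume this from now on.

For every clustered $\Gamma$, and every $A$ whose boundary bonds have both endpoints in cells of $\Gamma$, include in our list the pair $(A,w)$ with $w=(C_1+v+2)|\Gamma|$. Then $w\ge|\partial A|$. For a given $\Gamma$ there are at most $2\cdot2^{v|\Gamma|}$ choices of $A$. So $\sum e^{-w}\le\sum_{k\ge1}2e^{-2k}<1$, and the list is a wall family.

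If $\sigma$ is not deep, take $\Gamma$ from Proposition \ref{prop:select} and $A$ from Lemma \ref{lem:wall}. Then
\begin{equation}
D_A(\sigma)\ge\frac{\Delta|\Gamma|}{2\kappa}=\delta w,\qquad\text{where }\delta=\frac{\Delta}{2\kappa(C_1+v+2)} .
\end{equation}
Also $w\ge|\Gamma|\ge c_1L^{d-1}$, and $w\ge v|\Gamma_0|\ge|T(\sigma)|$ for the guarding set of Lemma \ref{lem:guard}. Lemma \ref{lem:f} supplies the Lipschitz property of $f$.
\end{proof}

\subsection{Proof of Theorem 1}

Put $c=\alpha c_1/8$. For large $L$, the event in Proposition \ref{prop:random} has probability at least $1-e^{-cL^{d-1}}$, and we work on this event. Theorem \ref{thm:decay} and Lemma \ref{lem:f} give, for $0\le\mu\le\theta-\eta$,
\begin{equation}\label{eq:a}
\|\one(|M|\le\mu N)\Pi\|^2\le2^{N+1}\Big(\frac{2^{q+3}\epsilon}\alpha\Big)^{(\theta-\mu-10\xi)N/q}\le\epsilon^{(\theta-\mu-11\xi)N/q}.
\end{equation}
The last step holds for $\epsilon\le\epsilon_0$, with $\epsilon_0\le\min(\epsilon_1,1/2)$ small and independent of $L$. Since $\eta=12\xi$, this proves (a).

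The diagonal operator $\Omega$ satisfies $\Omega^2=1$ and anticommutes with $X_{\rm tot}$. Let $P=\one(|M|\le2q)$. If two configurations within Hamming distance $q$ have different values of $\Omega$, then both have $|M|\le2q$. Therefore
\begin{equation}
[H+W,\Omega]=P\,[V+W,\Omega]\,P,\qquad\|[V+W,\Omega]\|\le4\epsilon N .
\end{equation}
Apply \eqref{eq:a} with $\mu=2q/N$. For large $L$, both $\Pi[H+W,\Omega]\Pi$ and $\Pi\Omega[H+W,\Omega]\Pi$ have norm at most
\begin{equation}\label{eq:rho}
4\epsilon N\,\|P\Pi\|^2\le\rho:=\epsilon^{(\theta-\eta)N/q}.
\end{equation}

For (b), set $W=0$. Suppose $E_k^+\le E_k^-$; the other case is symmetric. The span of the first $k$ even eigenvectors lies in the range of $\Pi$, and $\Omega$ maps it isometrically into the odd sector. For a unit vector $\psi$ in this span,
\begin{equation}\label{eq:trial}
\langle\Omega\psi|H|\Omega\psi\rangle=\langle\psi|H|\psi\rangle+\langle\psi|\Omega[H,\Omega]|\psi\rangle\le E_k^++\rho .
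\end{equation}
The min--max principle gives $E_k^-\le E_k^++\rho$.

For (c), the evolution preserves the range of $\Pi$, so \eqref{eq:rho} bounds $|d\langle\Omega\rangle_t/dt|$ by $\rho$. It remains to construct magnetized states. Let $\psi_0$ be a ground state of $H$ with definite parity. The vectors $\psi_\pm=(1\pm\Omega)\psi_0/\sqrt2$ are normalized and have $\Omega=\pm1$. By the estimate in \eqref{eq:trial}, their mean $H$-energy is at most $E_0+1$.

The nonnegative operator $H+W-E_0+\|W\|$ thus has expectation at most $1+2\|W\|\le cL^{d-1}/10$ in $\psi_\pm$, for large $L$. It is at least $cL^{d-1}$ on the complement of the range of $\Pi$. Hence $\|\Pi\psi_\pm\|^2\ge9/10$. The normalized vector $\Pi\psi_\pm/\|\Pi\psi_\pm\|$ then has squared overlap at least $9/10$ with $\psi_\pm$, so it has $\pm\langle\Omega\rangle\ge4/5$. \qed

\subsection{Optimality}

\begin{prop}\label{prop:lower}
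Suppose that all $J_e\in[0,1]$ and $0<\epsilon\le1$. Partition each open cluster $C$ into $\lceil|C|/q\rceil$ sets $F$ of size at most $q$, and let $V=-\epsilon\sum_FX_F$. If the largest cluster has $s$ sites, then
\begin{equation}\label{eq:lower}
E_1^--E_1^+\ge e^{-(2d+1)s}\epsilon^{\lceil s/q\rceil}.
\end{equation}
\end{prop}

\begin{proof}
The Hamiltonian is a sum of independent operators $H_C$, one for each cluster. Fix a cluster with $k$ sites, and let $E^\pm$ be its lowest even and odd energies. The Trotter formula shows that $G=e^{-H_C}$ dominates $e^{-dk}\exp(\epsilon\sum_{F\subset C}X_F)$ entry by entry. Thus $G$ has nonnegative entries, and $\langle-\sigma|G|\sigma\rangle\ge e^{-dk}\epsilon^{\lceil k/q\rceil}$.

Let $\varphi$ be a real normalized odd eigenvector with energy $E^-$. The vector $\chi(\sigma)=|\varphi(\sigma)|$ is even, so
\begin{equation}
e^{-E^+}-e^{-E^-}\ge\langle\chi|G|\chi\rangle-\langle\varphi|G|\varphi\rangle\ge2\sum_\sigma\varphi(\sigma)^2\langle-\sigma|G|\sigma\rangle\ge e^{-dk}\epsilon^{\lceil k/q\rceil}.
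\end{equation}
In particular $E^->E^+$. Since $\|H_C\|\le(d+1)k$, the left side is at most $e^{(d+1)k}(E^--E^+)$. This proves \eqref{eq:lower} for each cluster, with $k\le s$ in place of $s$. The lowest odd state of the whole system differs from the even ground state by the parity of exactly one cluster, which gives the claim.
\end{proof}

This $V$ is locally symmetric and has strength $\epsilon$. For $q=1$ it is the uniform transverse field.

Now let the couplings be i.i.d.\ in $[0,1]$, with $p=\PP(J_e>0)$. Choose $r$ so that the cluster of the origin has diameter at least $r$ with probability at most $\theta(p)+\eta/4$. This is a local event. By Chebyshev's inequality, $s\le(\theta(p)+\eta/2)N$ with probability tending to one. For small $\epsilon$, \eqref{eq:lower} then gives the lower bound in \eqref{eq:sharp}. If $p<p_c$, the same argument gives $s=o(N)$ in probability. The splitting is then at least $e^{-o(N)}$ for every fixed $\epsilon$, so the volume law fails.

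Finally, the energy window in Theorem 1(a) cannot have larger order. Take $V=W=0$, and reverse the spins of a classical ground state one at a time in lexicographic order. The reversed region always has $O(L^{d-1})$ boundary bonds, while $M$ changes sign in steps of at most $2$. Hence, for any choice of $\cC$, there is an eigenstate with $|M|\le1$ and energy $E_0+O(L^{d-1})$.

\end{document}
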